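\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\gr}{gr}

\title[A Direct Proof of the Nerve Model Theorem]
{A Direct Proof of the Nerve Model Theorem for Subdivision Bifiltrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
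Lesnick and McCabe proved that the subdivision bifiltration $\SF$ of a
simplicial filtration $\F$ is weakly equivalent to a nerve $\NF$ built from
the maximal simplices of $\F$. They bounded the size of the skeleta of $\NF$
from above, and the size of every model of $\SF$ from below. We give a short,
self-contained proof of their theorem. The weak equivalence is a single natural
simplicial map $\SF\to\NF$, which sends each simplex of $\F$ to a maximal
simplex containing it; two straight-line homotopies show that it is an
objectwise homotopy equivalence. The upper bound on size is read off from
explicit generators and relations. The proof uses no nerve theorem, fiber lemma
or carrier lemma, and no commutative algebra beyond the definition of size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Sheehy \cite{Sheehy} attached to every simplicial filtration $\F$ a
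two-parameter filtration $\SF$. It is obtained by subdividing each complex
barycentrically and keeping only the barycenters of large simplices. When $\F$
is a Rips filtration, the new parameter measures density, and $\SF$ is robust
to outliers \cite{BL}. But $\SF$ has a vertex for every simplex of $\F$, which
in the Rips case means exponentially many vertices.

Lesnick and McCabe \cite{LM} showed that, up to homotopy, the size of $\SF$ is
governed by the \emph{maximal} simplices of $\F$. Their theorem underlies the
polynomial-size approximations of the subdivision-Rips bifiltration in
\cite{LM,LM2}, and also shows that exact models can require exponential size.
This paper gives an elementary proof of it.

\subsection{Nerve Theorems and Dowker Duality}
The proof in \cite{LM} draws on two bodies of theory. The weak equivalence
between $\SF$ and its nerve model comes from the functorial nerve theorem of
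Bauer, Kerber, Roll and Rolle \cite[Theorem 4.8]{BKRR}. The size bound requires
control of the relations among the vertices of the model. This is obtained in
\cite[Proposition 3.5 and Corollary 3.6]{LM} from Hilbert's syzygy theorem,
Koszul homology, the formula relating Betti numbers to Hilbert functions, and a
Kan extension argument.

At a single index, the equivalence is classical: it is a case of the crosscut
theorem \cite[Theorem 10.8]{Bjorner}, and a close relative of Dowker's theorem
\cite{Dowker}. The difficulty is to obtain maps that commute strictly with the
structure maps of both functors. Hellmer and Spali\'nski
\cite[Theorem 3.3]{HS} prove a natural Dowker duality for subdivision
filtrations, again with the functorial nerve theorem. Brun and Salbu \cite{BS}
make ordinary Dowker duality strictly functorial, using a zigzag through a
third complex and Quillen's fiber lemma; Yoon \cite{Yoon} gives further short
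proofs of that duality. Recently, de Silva \cite{deSilva} derived the nerve
theorem and its multicover version from a generalized carrier lemma, which
produces canonical homotopy classes of maps.

\subsection{Contributions}
Let $T$ be a totally ordered set, and let $\Simp$ be the category of finite
simplicial complexes and simplicial maps. The remaining terminology follows
\cite{LM} and is recalled in Section~\ref{sec:prelim}.

\begin{notation}
For a filtration $\F\colon T\to\Simp$, write $\Sigma_t$ for the set of maximal
simplices of $\F_t$, and put $\Sigma=\bigcup_{t}\Sigma_t$. For $k\geq0$, let
$m_k$ count the non-empty sets of cardinality at most $k+1$ that are contained
in some $\Sigma_t$. Thus $m_0=|\Sigma|\leq m_k$.
\end{notation}

The nerve model $\NF\colon\N^{\op}\times T\to\Simp$ is defined in
Section~\ref{sec:construction}. We prove \cite[Theorem 1.4]{LM} in the
following slightly sharper form.

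\begin{theorem}\label{thm:main}
Let $\F\colon T\to\Simp$ be a finitely presented filtration.
\begin{itemize}
\item[(i)] There is a natural simplicial map $\rho\colon\SF\to\NF$ that is an
objectwise homotopy equivalence. In particular, $\NF$ is a simplicial model of
$\SF$. It is finitely presented, and its $k$-skeleton has size at most
$m_k+m_0\leq 2m_k$.
\item[(ii)] If $\G$ is any simplicial model of $\SF$, then every generating set
of $C_0\G$ has at least $m_0$ elements. In particular, the size of the
$0$-skeleton of $\G$ is at least $m_0$.
\end{itemize}
\end{theorem}

To define $\rho$, we assign to each simplex of $\F$, at the moment of its
birth, a maximal simplex containing it. We then carry that choice forward by
the structure maps of $\NF$. Naturality is automatic, so the homotopy inverses
can be built one index at a time, with no compatibility between indices. For
the size bound, we observe that each element of $\Sigma$ ceases to be maximal
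at most once, and so contributes at most one relation. To our knowledge, the
natural map $\rho$ has not appeared before.

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
\item[(i)] The construction of $\NF$, the choice of generators in
Proposition~\ref{prop:generators}, and the use of isolated vertices for the
lower bound are due to Lesnick and McCabe \cite{LM}.
\item[(ii)] The auxiliary complex $W$ in Proposition~\ref{prop:equivalence} is
Kozlov's complex of subsets bounded from below, which he collapses onto the
order complex \cite[Section 6]{Kozlov}. Its retraction onto the nerve is a
strong collapse in the sense of Barmak and Minian \cite{BM}. Comparing
complexes by maps defined on barycenters goes back at least to Dowker
\cite{Dowker}.
\item[(iii)] In one parameter, Boissonnat, Pritam and Pareek \cite{BPP} use
strong collapses to replace a filtration by a sequence of simplicial maps, and
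Dey, Russold and Samaga \cite[Section 6.1]{DRS} present the chain modules of
such a sequence by recording births and merges.
\end{itemize}
None of these results is assumed in our proofs.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:models} constructs
$\NF$ and $\rho$, and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A simplex is a non-empty finite set, and $|\sigma|$ is its cardinality. For a
non-empty set $A$ of simplices, $\bigcap A$ is the intersection of its members.
We identify a complex with its standard geometric realization, in which the
vertices are the basis vectors of a Euclidean space.

\subsection{Filtrations}
A \emph{filtration} is a functor from a poset to $\Simp$ whose structure maps
are inclusions. A natural transformation between diagrams of spaces is an
\emph{objectwise homotopy equivalence} if each of its components is a homotopy
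equivalence. Diagrams joined by a zigzag of these are \emph{weakly equivalent};
they then have naturally isomorphic homology. A \emph{simplicial model} of a
diagram is a $\Simp$-valued functor weakly equivalent to it.

\subsection{Persistence Modules and Size}
Fix a field $\K$. A \emph{persistence module} $M$ is a functor from a poset to
$\K$-vector spaces, and an element of $M_a$ has \emph{grade} $a$. A set $Z$ of
such elements \emph{generates} $M$ if each $M_a$ is spanned by the images of
the elements of $Z$ of grade at most $a$. In a \emph{free} module on $Z$, these
images form a basis of $M_a$. A \emph{presentation} of $M$ consists of a
surjection from a free module onto $M$ and a generating set of its kernel,
whose elements are the \emph{relations}.

For $M$ finitely presented, $\beta_0(M)$ and $\beta_1(M)$ are the numbers of
generators and relations in a minimal presentation. All we need is what
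minimality means for these numbers: $\beta_0(M)$ is the least cardinality of a
generating set, and every presentation has at least $\beta_1(M)$ relations.

A $\Simp$-valued functor $\G$ has modules of simplicial chains $C_i\G$ with
coefficients in $\K$. It is \emph{finitely presented} if all of them are.

\begin{definition}[\cite{LM}]
The \emph{size} of a finitely presented functor
$\G\colon\N^{\op}\times T\to\Simp$ is $\beta_1(C_0\G)+\sum_{i\geq0}\beta_0(C_i\G)$.
\end{definition}

From now on, $\F\colon T\to\Simp$ is a finitely presented filtration, and
$K=\bigcup_t\F_t$. Since $C_0\F$ is finitely generated, $K$ is finite. Each
$\tau\in K$ has a \emph{birth time} $\bb(\tau)=\min\{t\mid\tau\in\F_t\}$.
Indeed, if $\tau\in\F_t$, then $\tau$ occurs in a chain generator of grade at
most $t$, and there are finitely many such generators to consider. A maximal
simplex is also maximal in any subcomplex containing it, so
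\begin{equation}\label{eq:maximal}
\sigma\in\Sigma_t\ \text{ and }\ \bb(\sigma)\leq s\leq t
\quad\Longrightarrow\quad \sigma\in\Sigma_s .
\end{equation}

\subsection{Subdivision Bifiltrations}
Let $\N=\{1,2,\dots\}$. In $\N^{\op}\times T$ we have $(j,s)\leq(j',t)$ exactly
when $j\geq j'$ and $s\leq t$.

\begin{definition}[\cite{Sheehy}]
The \emph{subdivision bifiltration} $\SF\colon\N^{\op}\times T\to\Simp$ is the
filtration in which $\SF_{j,t}$ has vertex set
\[
P_{j,t}=\{\tau\in\F_t\mid |\tau|\geq j\},
\]
and has as simplices the non-empty subsets of $P_{j,t}$ that are totally
ordered by inclusion.
\end{definition}

Put $\gr(\tau)=(|\tau|,\bb(\tau))$. Then $\tau$ is a vertex of $\SF_a$ if and
only if $\gr(\tau)\leq a$.

\section{Models of the Subdivision Bifiltration}\label{sec:models}

Recall that Theorem~\ref{thm:main} asserts an equivalence $\SF\to\NF$, an upper
bound on the size of $\NF$, and a lower bound for all models. After
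constructing $\NF$, we prove these in turn.

\subsection{The Nerve Model}\label{sec:construction}
Fix any family of maps $f_{s,t}\colon\Sigma_s\to\Sigma_t$, for $s\leq t$, such
that
\begin{equation}\label{eq:f}
\sigma\subseteq f_{s,t}(\sigma)
\qquad\text{and}\qquad
f_{t,u}\circ f_{s,t}=f_{s,u}.
\end{equation}
Such families exist, because $\F$ changes only at the finitely many birth
times: choose maps satisfying the first condition between consecutive birth
times, and compose them. The first condition forces $f_{s,t}$ to fix every
element of $\Sigma_s\cap\Sigma_t$.

\begin{definition}[\cite{LM}]
The functor $\NF\colon\N^{\op}\times T\to\Simp$ is given by
\[
\NF_{j,t}=\{A\subseteq\Sigma_t\mid A\neq\emptyset,\ |{\textstyle\bigcap A}|\geq j\},
\]
with structure map $\NF_{j,s}\to\NF_{j',t}$ acting on vertices by $f_{s,t}$.
\end{definition}

The structure maps are simplicial because $\bigcap f_{s,t}(A)\supseteq\bigcap A$.

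\begin{remark}
In \cite[Section 3.1]{LM}, $\NF_{j,t}$ is described as the nerve of the cover
of $\SF_{j,t}$ by the subcomplexes spanned by the faces of each
$\sigma\in\Sigma_t$. The subcomplexes indexed by $A$ share a vertex exactly
when $|\bigcap A|\geq j$, so this is the complex above.

There, $f_{s,t}(\sigma)$ is the lexicographically first member of $\Sigma_t$
containing $\sigma$. In general, that rule must be applied between consecutive
birth times and then composed. For example, order three vertices as $x<y<z$,
and let $\Sigma_0=\{y\}$, $\Sigma_1=\{yz\}$ and $\Sigma_2=\{xy,yz\}$. The rule
sends $y$ to $xy$ in one step, but to $yz$ in two steps. Our proof applies to
every family satisfying \eqref{eq:f}, so it covers the composed rule, and also
the one-step rule whenever that defines a functor.
\end{remark}

\subsection{The Comparison Map}
For each $\tau\in K$, choose $\mu(\tau)\in\Sigma_{\bb(\tau)}$ containing
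$\tau$. For $\tau\in\F_t$, define
\[
r_t(\tau)=f_{\bb(\tau),t}(\mu(\tau))\in\Sigma_t .
\]
Then $\tau\subseteq r_t(\tau)$; in particular, $r_t$ fixes every element of
$\Sigma_t$. The image under $r_t$ of a simplex of $\SF_{j,t}$ consists of sets
containing the smallest member of that simplex. Hence $r_t$ defines a
simplicial map
\[
\rho_{j,t}\colon\SF_{j,t}\to\NF_{j,t}.
\]
By \eqref{eq:f}, we have $f_{s,t}(r_s(\tau))=r_t(\tau)$ for $\tau\in\F_s$ and
$s\leq t$. So these maps form a natural transformation $\rho\colon\SF\to\NF$.

\begin{proposition}\label{prop:equivalence}
Each $\rho_{j,t}$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Write $S=\SF_{j,t}$, $N=\NF_{j,t}$ and $P=P_{j,t}$. Both $S$ and $N$ are
subcomplexes of
\[
W=\{A\subseteq P\mid A\neq\emptyset,\ |{\textstyle\bigcap A}|\geq j\}.
\]
Let $r\colon W\to N$ be the simplicial map given on vertices by $r_t$. It is
the identity on $N$, and its restriction to $S$ is $\rho_{j,t}$. Let
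$g\colon W\to S$ send the barycenter of each simplex $B$ of $W$ to the vertex
$\bigcap B\in P$, and extend $g$ linearly over the barycentric subdivision of
$W$. This lands in $S$, because nested sets $B$ have nested intersections.

Let $x$ be a point of a simplex $A$ of $W$. Then $r(x)$ is a convex combination
of the vertices $r_t(\tau)$ with $\tau\in A$, and $g(x)$ is a convex
combination of the vertices $\bigcap B$ with $\emptyset\neq B\subseteq A$. All
of these vertices contain $\bigcap A$. So $x$, $r(x)$ and $g(x)$ all lie in the
simplex
\[
\{\tau\in P\mid\tau\supseteq{\textstyle\bigcap A}\}
\]
of $W$. The straight-line homotopies from $\mathrm{id}_W$ to $r$ and to $g$
therefore stay in $W$.

The first homotopy fixes $N$, so $r\colon W\to N$ is a homotopy equivalence.
The second keeps $S$ inside $S$: if $A$ is totally ordered, then each
$\bigcap B$ is a member of $A$, so $g(x)$ lies in the simplex $A$ itself. Thus
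$g$ is a homotopy inverse of the inclusion $S\hookrightarrow W$. The map
$\rho_{j,t}$ is this inclusion followed by $r$.
\end{proof}

\subsection{Generators and Relations}

\begin{proposition}\label{prop:generators}
The functor $\NF$ is finitely presented, and
$\sum_{i=0}^k\beta_0(C_i\NF)\leq m_k$.
\end{proposition}

\begin{proof}
For a simplex $A$ of $\NF_{j,t}$, consider the index
\[
a=\bigl(|{\textstyle\bigcap A}|,\ \max_{\sigma\in A}\bb(\sigma)\bigr)\leq(j,t),
\]
which depends only on $A$. By \eqref{eq:maximal}, $A$ is a simplex of $\NF_a$,
and the structure map $\NF_a\to\NF_{j,t}$ fixes its vertices. So $C_i\NF$ has a
generating set with one element for each $A$ of cardinality $i+1$ that occurs
in $\NF$. Every such $A$ is contained in some $\Sigma_t$, which gives the
inequality.

Let $L$ be the kernel of the map onto $C_i\NF$ from the free module on these
generators. Each $L_{j,t}$ is finite-dimensional, and is zero unless
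$j\leq\dim K+1$ and some birth time is at most $t$. If $s$ is the last such
birth time, then $L_{j,s}\to L_{j,t}$ is the identity. Hence $L$ is finitely
generated.
\end{proof}

\begin{proposition}\label{prop:relations}
We have $\beta_1(C_0\NF)\leq m_0$.
\end{proposition}

\begin{proof}
Let $E$ be the free module with a generator $e_\sigma$ of grade $\gr(\sigma)$
for each $\sigma\in\Sigma$. Let $\pi\colon E\to C_0\NF$ be the surjection from
the preceding proof; at $(j,t)$ it sends $e_\sigma$ to
$f_{\bb(\sigma),t}(\sigma)$.

If $\sigma\in\Sigma$ is not maximal in $K$, let $d(\sigma)$ be the earliest
birth time of a simplex properly containing $\sigma$. Put
$\sigma'=f_{\bb(\sigma),d(\sigma)}(\sigma)$. This is an element of
$\Sigma_{d(\sigma)}$, so it properly contains $\sigma$. Take the relation
\[
e_\sigma-e_{\sigma'}\qquad\text{in grade }(|\sigma|,d(\sigma)).
\]
It lies in $\ker\pi$, since $\pi$ sends both terms to $\sigma'$. There are at
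most $m_0$ such relations, so it suffices to show that they generate $\ker\pi$.

Fix $(j,t)$. If $e_\sigma$ is a basis element of $E_{j,t}$ with
$\sigma\notin\Sigma_t$, then $d(\sigma)\leq t$. The relation for $\sigma$ is
then available at $(j,t)$, and it replaces $\sigma$ by the larger simplex
$\sigma'$. Repeating this, we reduce any element of $E_{j,t}$ to a linear
combination of the $e_\sigma$ with $\sigma\in\Sigma_t$ and $|\sigma|\geq j$.
The map $\pi$ takes these bijectively to the vertices of $\NF_{j,t}$, so an
element of $\ker\pi$ reduces to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The map $\rho$ is an objectwise homotopy equivalence by
Proposition~\ref{prop:equivalence}. The $k$-skeleton of $\NF$ has size
$\beta_1(C_0\NF)+\sum_{i=0}^k\beta_0(C_i\NF)$, which is at most $m_0+m_k$ by
Propositions~\ref{prop:generators} and~\ref{prop:relations}.
\end{proof}

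\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $Z$ generate $C_0\G$. The module $H_0\SF\cong H_0\G$ is a quotient of
$C_0\G$, so it is generated by the image of $Z$.

Fix an index $a$, and let $\Sigma(a)=\{\sigma\in\Sigma\mid\gr(\sigma)=a\}$.
Each $\sigma\in\Sigma(a)$ is an isolated vertex of $\SF_a$: its proper faces
are too small to be vertices, and it is maximal in $\F_{\bb(\sigma)}$ by
\eqref{eq:maximal}. Reading off the coefficients of these vertices therefore
gives a well-defined surjection
\[
H_0(\SF_a)\to\K^{\Sigma(a)}.
\]
For $a'<a$, none of these vertices belongs to $\SF_{a'}$, so the surjection
vanishes on the image of $H_0(\SF_{a'})$. Hence $Z$ has at least $|\Sigma(a)|$
elements of grade exactly $a$. Summing over $a$ gives $|Z|\geq|\Sigma|=m_0$.
\end{proof}

\end{document}
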